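\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ffrak}{\mathfrak{F}}
\newcommand{\Ascr}{\mathscr{A}}
\newcommand{\Bbf}{\mathbf{B}}
\newcommand{\Dbf}{\mathbf{D}}
\newcommand{\Ebf}{\mathbf{E}}
\newcommand{\Gbf}{\mathbf{G}}
\newcommand{\Hbf}{\mathbf{H}}
\newcommand{\Ibf}{\mathbf{I}}
\newcommand{\Jbf}{\mathbf{J}}
\newcommand{\Vbf}{\mathbf{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
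\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of rectifiability mod$(2Q)$]{A short proof of the rectifiability of flat singularities of area-minimizing mod$(2Q)$ hypercurrents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{area-minimizing currents mod $p$, rectifiability, frequency function, center manifold}

\begin{document}

\begin{abstract}
Let $T$ be an $m$-dimensional area-minimizing current mod$(2Q)$ in a Riemannian manifold of dimension $m+1$. Skorobogatova proved that its flat singular points of density $Q$ form an $(m-2)$-rectifiable set. We give a short proof. We start from the center manifold and frequency estimates that were used earlier to bound the dimension of this set, and conclude by a rectifiability criterion for a single real-valued function. The criterion is proved from scratch, without Jones' $\beta_2$ coefficients or any rectifiability theorem for measures.
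\end{abstract}

\maketitle

\section{Introduction and main results}

Let $p\geq 2$ be an integer, let $\Sigma\subset\R^{m+n}$ be a complete submanifold without boundary and let $U\subset\R^{m+n}$ be open. An $m$-dimensional integer rectifiable current $T$ in $\Sigma$ is \emph{area-minimizing} mod$(p)$ in $\Sigma\cap U$ if
\[
\mathbf M(T)\leq \mathbf M(T+W)
\]
for every integer rectifiable $W$ in $\Sigma\cap U$ which is a boundary mod$(p)$. Our terminology is that of \cite{DLHMS}, and our setting is the following.

\begin{assumption}\label{a:main}
Let $m\geq2$, $Q\in\N$ and $p=2Q$. The manifold $\Sigma$ has dimension $m+1$ and is of class $C^{3,\alpha_0}$ for some $\alpha_0\in\,]0,1[$. The current $T$ is a representative mod$(p)$, is area-minimizing mod$(p)$ in $\Sigma\cap U$, and has no boundary mod$(p)$ in $U$.
\end{assumption}

A point of $U\cap\spt T$ is \emph{singular} if $\spt T$ is not an embedded submanifold near it. We write $\Ffrak_Q(T)$ for the set of singular points of density $Q$ at which some tangent cone is supported in a plane. (For $m=1$ there are no such points.)

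The fine structure of singularities mod$(p)$ was first described by Taylor \cite{Taylor}, for surfaces mod$(3)$ in $\R^3$. In codimension one, White \cite{White} showed that a point with a flat tangent cone of multiplicity below $p/2$ is regular. There are thus no flat singularities for odd $p$, a case treated in \cite{Odd}. For even $p$ they do occur: two distinct minimal graphs touching tangentially give an example mod$(4)$, see \cite[Example 1.6]{DLHMS}. The tangent cone at such a point is unique, by Minter and Wickramasekera \cite{MW} (see also \cite{Decay}). De Lellis, Hirsch, Marchese, Spolaor and Stuvard \cite{Fine} then proved that $\Ffrak_Q(T)$ has Hausdorff dimension at most $m-2$. The purpose of this article is to give a short proof of the following refinement.

\begin{theorem}[Skorobogatova \cite{Sk}]\label{t:main}
Under Assumption \ref{a:main}, the set $\Ffrak_Q(T)$ is $(m-2)$-rectifiable.
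\end{theorem}

As usual, \emph{$k$-rectifiable} means covered, up to an $\Hcal^k$-null set, by countably many Lipschitz images of subsets of $\R^k$. For later results, see \cite{DMS} in higher codimension and \cite{SSS} for $m=2$.

We deduce Theorem \ref{t:main} from a statement which involves no minimality. Given a Lipschitz function $u$ on a ball $B_r(x)\subset\R^m$, not identically zero there, let
\[
u_{x,r}\coloneqq\frac{u(x+r\,\cdot)}{\|u(x+r\,\cdot)\|_{L^2(B_1)}},\qquad
\eps(x,r)^2\coloneqq\min_{\lambda\in\R}\frac{\int_{B_r(x)}\big((z-x)\cdot Du(z)-\lambda u(z)\big)^2\dd z}{\int_{B_r(x)}u^2}.
\]

\begin{theorem}\label{t:criterion}
Let $\Omega\subset\R^m$ be open, let $u:\Omega\to\R$ be Lipschitz and let $k\in\{0,\dots,m-1\}$. Suppose that every point $x$ of a set $S\subset\Omega\cap\spt u$ has the following two properties.
\begin{itemize}
\item[(H1)] Every sequence of radii $\rho\downarrow0$ has a subsequence along which $u_{x,\rho}$ converges in $L^2(B_1)$ to a continuous, positively homogeneous function on $\R^m$ which is not translation-invariant along any $(k+1)$-dimensional subspace.
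\item[(H2)] $\sum_{j\geq j_0}\eps(x,2^{-j})^2<\infty$ for some $j_0=j_0(x)$.
\end{itemize}
Then $S$ is $k$-rectifiable.
\end{theorem}

No uniformity in $x$ is required. We apply the theorem with $k=m-2$ to the length of the normal approximation of $T$ over a center manifold.

\subsection{Comparison with earlier arguments}
The proof in \cite{Sk} follows the method of Naber and Valtorta \cite{NV}, as adapted to the frequency function in \cite{DLMSV,DLSk}. It estimates spatial derivatives of the frequency, also at centers outside the singular set, and proves unique continuation and quantitative splitting lemmas. It then bounds the $\beta_2$ coefficients of measures on $\Ffrak_Q(T)$, and concludes by two covering lemmas and the Reifenberg theorems for measures of \cite{NV}. De Lellis and Fleschler \cite{DF} showed that in arguments of this type the coverings can be replaced by a theorem on sets of non-$\sigma$-finite measure. Their route still requires the $\beta_2$ estimate and the theorem of Azzam and Tolsa \cite{AT}.

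We use the same background as \cite{Sk}, collected in Theorem \ref{t:background}, and none of the results just listed. The new ingredient is Proposition \ref{p:twopoint}. We measure the approximate symmetries of $u_{x,r}$ in a \emph{negative} Sobolev norm, so that they depend in a Lipschitz way on $u_{x,r}\in L^2$. As a result $\eps$ controls, point by point, the tilt of the approximate spines as well as the distance to them. There is then no need to average against a measure.

The remaining ideas are borrowed. The combination of summable pinching with effective cone splitting comes from \cite{NV}. So does the alternation between $k$-dimensional and lower-dimensional scales; see also the neck decompositions of \cite{CJN}. Best planes of symmetry, varying with the point and the scale, are used for harmonic maps in \cite{NVenergy}. Lemma \ref{l:projection} is a variant of the bi-Lipschitz theorems of Toro \cite{Toro} and David and Toro \cite{DT}. We prove it in full, using Reifenberg's averaged projections \cite{Reif} and the quadratic distortion estimate which underlies \cite{Toro,DT}.

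\section{Notation and preliminaries}

The following notation is used throughout.
\begin{align*}
&B_r(x),\ \Bbf_r(q) &&\text{open balls in $\R^m$ and in $\R^{m+n}$, centered at $0$ by default;}\\
&r_j &&\text{the radius $2^{-j}$, with $r_\infty\coloneqq0$;}\\
&|A| &&\text{the operator norm of a matrix $A$;}\\
&\mu_1(A)\leq\dots\leq\mu_m(A) &&\text{the eigenvalues of a symmetric $m\times m$ matrix $A$;}\\
&P^\perp &&\text{the complement $\mathrm{Id}-P$ of an orthogonal projection $P$;}\\
&\Ascr_Q(\R^l) &&\text{the space of special $Q$-points of \cite{Linear}.}
\end{align*}
At each point, an $\Ascr_Q$-valued map $N$ consists of $Q$ unordered values $N_i$ and a sign, which plays no role here. We write $|N|^2=\sum_i|N_i|^2$, and likewise for derivatives.

\subsection{Reduction to a scalar function}
Suppose that $N$ is a Lipschitz $\Ascr_Q$-valued map on an $m$-dimensional submanifold $\Mcal$, and fix $q\in\Mcal$. Let $d$ be the geodesic distance from $q$ and let $\partial_{\hat r}$ be the derivative in the direction $\nabla d$. Let $\phi(t)$ equal $1$ on $[0,\frac12]$, $2-2t$ on $[\frac12,1]$ and $0$ for $t\geq 1$. For small $r$ set
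\begin{align*}
\Dbf(r)&\coloneqq\int_\Mcal\phi\big(\tfrac dr\big)|DN|^2, &
\Hbf(r)&\coloneqq-\int_\Mcal\phi'\big(\tfrac dr\big)\frac{|N|^2}{d},\\
\Ebf(r)&\coloneqq-\int_\Mcal\phi'\big(\tfrac dr\big)\sum_iN_i\cdot\partial_{\hat r}N_i, &
\Gbf(r)&\coloneqq-\int_\Mcal\phi'\big(\tfrac dr\big)\,d\,|\partial_{\hat r}N|^2 .
\end{align*}
These functions are locally Lipschitz in $r>0$. The \emph{frequency} at $q$ is $\Ibf(r)\coloneqq r\Dbf(r)/\Hbf(r)$. The next statement contains everything we use about $T$.

\begin{theorem}[\cite{DLHMS,Linear,Fine}]\label{t:background}
Let $T$ satisfy Assumption \ref{a:main} and let $0\in\Ffrak_Q(T)$. After a dilation, there are an $m$-dimensional $C^3$ submanifold $\Mcal$ (the center manifold), a Lipschitz map $N:\Mcal\to\Ascr_Q(\R^{m+n})$ (the normal approximation) and $\bar\eta>0$ such that every $q\in\Ffrak_Q(T)\cap\Bbf_{\bar\eta}$ lies in $\Mcal$ and has the following properties.
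\begin{itemize}
\item[(i)] $\Hbf(r)>0$ for small $r$, and $\Ibf(r)$ converges to an integer $I_0\geq2$ as $r\downarrow0$.
\item[(ii)] There are $C>0$ and $\gamma\in\,]0,1]$ such that, for almost every small $r$,
\begin{align}
\big|\Hbf'-\tfrac{m-1}{r}\Hbf-\tfrac2r\Ebf\big|&\leq C\Hbf,\label{e:H}\\
\big|\Dbf-\tfrac1r\Ebf\big|&\leq C\Dbf^{1+\gamma}+Cr^2\Dbf,\label{e:outer}\\
\big|\Dbf'-\tfrac{m-2}{r}\Dbf-\tfrac{2}{r^2}\Gbf\big|&\leq C\Dbf+C\Dbf^\gamma\Dbf'+Cr^{-1}\Dbf^{1+\gamma}.\label{e:inner}
\end{align}
\item[(iii)] Every sequence of radii $r\downarrow0$ has a subsequence along which
\[
N_{q,r}\coloneqq\big(r^{2-m}\Dbf(r)\big)^{-1/2}N(\exp_q(r\,\cdot))
\]
converges, in $L^2_{\mathrm{loc}}$ of the unit ball of $T_q\Mcal$, to an $I_0$-homogeneous $\Ascr_Q(\R)$-valued Dir-minimizer $\bar N$ with nonzero energy and $\sum_i\bar N_i=0$.
\item[(iv)] Each such $\bar N$ is continuous. Near any point where $|\bar N|>0$, its values are given by $Q$ harmonic functions, any two of which are identical or nowhere equal.
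\end{itemize}
\end{theorem}

The inclusion in $\Mcal$, (i) and (iii) are \cite[Propositions 2.4, 2.7 and 2.8]{Fine}. Item (iv) is the linear regularity theory of \cite{Linear}, recalled in \cite[Section 3]{Fine}. Item (ii) is \cite[Proposition 26.4]{DLHMS}, the mod$(p)$ version of \cite[Proposition 3.5]{DLS}, with its bound $\int\phi(d/r)|N|^2\leq Cr^2\Dbf$ inserted in \eqref{e:outer}. Its hypothesis $\Ibf\geq1$ holds for small $r$ by (i). That proposition is written for one center, which enters only through the condition that Whitney cubes meeting the disk of radius $r$ about it have side less than $r/(64\sqrt m)$. This condition is established at every $q$ as above in \cite[Proposition 2.4]{Fine}, and is the basis of the almost monotonicity in \cite[Proposition 2.7]{Fine}.

Near the origin, $\Mcal$ is the graph of a $C^3$ map with gradient at most $1$ over a ball $\Omega\subset T_0\Mcal=\R^m$. Let $\Phi:\Omega\to\Mcal$ be the graph parametrization, with $\Omega$ so small that $\Phi(\Omega)\subset\Bbf_{\bar\eta}$. Theorem \ref{t:main} will follow from Theorem \ref{t:criterion} and the next proposition.

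\begin{proposition}\label{p:reduction}
The function $u\coloneqq|N|\circ\Phi$ and the set $S\coloneqq\Phi^{-1}(\Ffrak_Q(T))$ satisfy the hypotheses of Theorem \ref{t:criterion} with $k=m-2$.
\end{proposition}

\section{Radial variations and blow-ups}

In this section we prove Proposition \ref{p:reduction}. We fix $x\in S$ and $q=\Phi(x)$, and allow constants to depend on $T$ and $q$. Set
\[
\Jbf\coloneqq\Ebf/\Hbf,\qquad \Vbf\coloneqq\Gbf/\Hbf-\Jbf^2,\qquad \omega(r)\coloneqq\Vbf(r)+r|\Ibf'(r)|+r^\gamma .
\]
By the Cauchy--Schwarz inequality, $\Vbf\geq0$. The first lemma is Almgren's monotonicity computation, with the nonnegative term retained.

\begin{lemma}\label{l:radial}
On some interval $]0,\bar r]$ the function $\Hbf$ is increasing, $\Hbf(r)\leq C\Hbf(r/4)$ and $|\Jbf-\Ibf|\leq Cr^\gamma$. Moreover $\int_0^{\bar r}\omega(r)\frac{\dd r}{r}<\infty$.
\end{lemma}

\begin{proof}
For small $r$ we have $1\leq\Ibf\leq C$, and $\Dbf\leq Cr^m$ because $N$ is Lipschitz. Multiplying \eqref{e:outer} by $r/\Hbf$ gives $|\Jbf-\Ibf|\leq Cr^\gamma$. By \eqref{e:H},
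\[
r\Hbf'/\Hbf=m-1+2\Jbf+O(r).
\]
This lies between two positive constants for small $r$, which proves the claims about $\Hbf$. Using also \eqref{e:inner}, we find
\begin{align*}
r\Ibf'=\Ibf+\frac{r^2\Dbf'}{\Hbf}-\Ibf\,\frac{r\Hbf'}{\Hbf}
&=2\frac{\Gbf}{\Hbf}-2\Ibf\Jbf+O\big(r^\gamma+r(\Dbf^\gamma)'\big)\\
&=2\Vbf+O\big(r^\gamma+r(\Dbf^\gamma)'\big).
\end{align*}
The error is integrable against $\mathrm dr/r$, since $\Dbf$ is nondecreasing and bounded. As $\Ibf$ is bounded and $\Vbf\geq0$, integration shows that $\Vbf$ is integrable against $\mathrm dr/r$. Hence so is $r|\Ibf'|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:reduction}]
The function $w\coloneqq|N|$ is Lipschitz, and $x\in\spt u$ because $\Hbf>0$. Note that $|z-x|\leq d(\Phi(z))\leq2|z-x|$.

\emph{Proof of (H2).} Almost everywhere we have $w\,\partial_{\hat r}w=\sum_iN_i\cdot\partial_{\hat r}N_i$, $|\partial_{\hat r}w|\leq|\partial_{\hat r}N|$ and $|Dw|\leq|DN|$. So for every $\lambda\in\R$,
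\[
-\int_\Mcal\phi'\big(\tfrac ds\big)\frac{(d\,\partial_{\hat r}w-\lambda w)^2}{d}
\leq\big(\Gbf-2\lambda\Ebf+\lambda^2\Hbf\big)(s)=\Hbf(s)\big(\Vbf(s)+(\Jbf(s)-\lambda)^2\big).
\]
Let $r$ be small and take $\lambda=\Ibf(4r)$. For $s\leq4r$, Lemma \ref{l:radial} gives $\Hbf(s)\leq C\Hbf(r)$ and
\[
(\Jbf(s)-\lambda)^2\leq C|\Jbf(s)-\lambda|\leq Cs^\gamma+C\int_s^{4r}|\Ibf'|.
\]
We integrate over $s\in\,]0,4r[$. Since $-\int_0^{4r}\phi'(d/s)\dd s=2d$ when $d\leq2r$, we obtain
\begin{equation}\label{e:ball}
\int_{\{d\leq2r\}}(d\,\partial_{\hat r}w-\lambda w)^2\leq C\Hbf(r)\int_0^{4r}\omega .
\end{equation}
In the chart $\Phi$, the vector $d\,\nabla d$ at $z$ is the final velocity of the minimizing geodesic $c:[0,1]\to\Omega$ from $x$ to $z$. The geodesic equation gives $|c''|\leq C|z-x|^2$, so this vector is $z-x+O(|z-x|^2)$. Moreover
\[
\int_{B_r(x)}|z-x|^4|Du|^2\leq Cr^4\Dbf(4r)\leq Cr^3\Hbf(r),\qquad
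r\Hbf(r)\leq4\int_{\{d<r\}}w^2\leq C\int_{B_r(x)}u^2 .
\]
Together with \eqref{e:ball}, these bounds yield
\[
\eps(x,r)^2\leq\frac Cr\int_0^{4r}\omega+Cr^2\leq\frac Cr\int_0^{4r}\omega .
\]
The sum of $1/r_j$ over the indices with $4r_j>s$ is at most $8/s$. Therefore, for large $j_0$,
\[
\sum_{j\geq j_0}\eps(x,r_j)^2\leq C\int_0^{\bar r}\omega(s)\frac{\dd s}{s}<\infty .
\]

\emph{Proof of (H1).} The function $u_{x,\rho}$ is a positive multiple of $|N_{q,4\rho}|\circ\psi_\rho$, where
\[
\psi_\rho(z)\coloneqq(4\rho)^{-1}\exp_q^{-1}\big(\Phi(x+\rho z)\big).
\]
The maps $\psi_\rho$ send $B_1$ into the ball of radius $\frac12$, and converge in $C^1$ to the linear isomorphism $\frac14D\Phi(x)$. By Theorem \ref{t:background}(iii) and (iv), along a subsequence $u_{x,\rho}$ converges in $L^2(B_1)$ to a positive multiple of $|\bar N|\circ D\Phi(x)$, where $\bar N$ is extended by homogeneity.

Suppose that $|\bar N|$ is invariant along a hyperplane. Then there are a unit vector $e$ and $a>0$ such that $|\bar N|(z)=a(z\cdot e)^{I_0}$ on $\{z\cdot e>0\}$. On this half-space $h\coloneqq\max_i\bar N_i$ is harmonic by Theorem \ref{t:background}(iv), and it is positive because $\sum_i\bar N_i=0$. But $0<h\leq a(z\cdot e)^{I_0}$ with $I_0\geq2$ contradicts Hopf's boundary lemma at the origin.
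\end{proof}

\section{Spatial variations and approximate spines}

From now on $u$, $S$ and $k$ are as in Theorem \ref{t:criterion}. For a ball $B\subset\Omega$ on which $u\not\equiv0$ and a bounded vector field $W$, put
\[
[W]_B\coloneqq\min_{\lambda\in\R}\frac{\|W\cdot Du-\lambda u\|_{L^2(B)}}{\|u\|_{L^2(B)}} .
\]
This is a seminorm in $W$, and $\eps(x,r)=[R_x]_{B_r(x)}$ for the radial field $R_x(z)\coloneqq z-x$.

Let $\|\cdot\|_*$ be the Hilbert norm of the dual of $W^{1,2}_0(B_1)$. For $v\in L^2(B_1)$ and $e\in\R^m$ we have
\begin{equation}\label{e:dual}
\|v\|_*\leq\|v\|_{L^2},\qquad\|\partial_ev\|_*\leq|e|\,\|v\|_{L^2}.
\end{equation}
Define a nonnegative symmetric $m\times m$ matrix $A(v)$ by
\begin{equation}\label{e:A}
A(v)e\cdot e\coloneqq\|v\|_*^2\,\|\partial_ev\|_*^2-\langle v,\partial_ev\rangle_*^2=\|v\|_*^2\,\min_{\lambda\in\R}\|\partial_ev-\lambda v\|_*^2 .
\end{equation}

\begin{lemma}\label{l:A}
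Let $v,v'$ be unit vectors in $L^2(B_1)$ and let $e\in\R^m$.
\begin{itemize}
\item[(a)] $|A(v)-A(v')|\leq C\|v-v'\|_{L^2}$ for an absolute constant $C$.
\item[(b)] $A(u_{x,r})e\cdot e\leq r^2[e]_{B_r(x)}^2$.
\item[(c)] If $v$ is positively homogeneous and $A(v)e=0$, then $\partial_ev=0$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{e:dual}, for $|e|=1$ the first expression in \eqref{e:A} is a uniformly bounded quartic form in $v\in L^2$, which gives (a). The second expression and \eqref{e:dual} give (b). In case (c), $\partial_ev=\lambda v$ in $B_1$ for some $\lambda$. The function $v(\cdot/2)$ then solves the same equation with $\lambda/2$ in place of $\lambda$. It is also a nonzero multiple of $v$, so $\lambda=0$.
\end{proof}

For $x\in S$ and large $j$, write
\[
A_j(x)\coloneqq A(u_{x,4r_j}),\qquad\eps_j(x)\coloneqq\eps(x,8r_j).
\]
Every limit $v$ in (H1) has $\|v\|_{L^2(B_{1/8})}>0$ by homogeneity, and $\mu_{k+1}(A(v))>0$ by Lemma \ref{l:A}(c). Both quantities are continuous in $v$. Thus (H1) implies that for each $x\in S$,
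\[
\liminf_{r\downarrow0}\|u_{x,r}\|_{L^2(B_{1/8})}>0,\qquad\liminf_{r\downarrow0}\mu_{k+1}(A(u_{x,r}))>0 .
\]
In view of this and (H2), $S$ is a countable union of sets $F$ of the following kind. Here $\delta=\delta(m,\Lambda)\in\,]0,\frac12]$ is a small power of $2$, to be fixed in Section \ref{s:cover}. For each point one chooses first $\Lambda$ and then $j_0$.

\begin{assumption}\label{a:F}
There are $\Lambda,j_0\in\N$ such that $\diam F\leq r_{j_0}/8$ and, for all $x\in F$ and $j\geq j_0$, we have $B_{8r_j}(x)\subset\Omega$ and
\[
\|u\|_{L^2(B_{8r_j}(x))}\leq\Lambda\|u\|_{L^2(B_{r_j}(x))},\qquad
\mu_{k+1}(A_j(x))\geq\frac2\Lambda,\qquad
\sum_{l\geq j_0}\eps_l(x)^2\leq\delta^2 .
\]
\end{assumption}

The following two-point estimate is the heart of the proof.

\begin{proposition}\label{p:twopoint}
Let $F$ satisfy Assumption \ref{a:F}. If $x,y\in F$, $j\geq j_0$, $|x-y|\leq r_j$ and $l\in\{j,j+1\}$, then, with $C=C(\Lambda)$,
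\begin{align}
A_j(x)(y-x)\cdot(y-x)&\leq Cr_j^2\big(\eps_j(x)+\eps_j(y)\big)^2,\label{e:flat}\\
|A_j(x)-A_l(y)|&\leq C\big(\eps_j(x)+\eps_j(y)\big).\label{e:tilt}
\end{align}
\end{proposition}

\begin{proof}
For $t\in[0,1]$ let $x_t\coloneqq(1-t)x+ty$, $s_t\coloneqq4(1-t)r_j+4tr_l$ and $B^t\coloneqq B_{s_t}(x_t)$. Since $2r_j\leq s_t\leq4r_j$, we have $B_{r_j}(x)\subset B^t\subset B_{8r_j}(x)$, and likewise for $y$. Hence
\[
[R_x]_{B^t}\leq\Lambda\eps_j(x),\qquad[R_y]_{B^t}\leq\Lambda\eps_j(y).
\]
As $y-x=R_x-R_y$, the case $t=0$ and Lemma \ref{l:A}(b) give \eqref{e:flat}.

The curve $g_t\coloneqq u(x_t+s_t\,\cdot)$ is $C^1$ in $L^2(B_1)$, with $\dot g_t=(W_t\cdot Du)(x_t+s_t\,\cdot)$ for
\[
W_t\coloneqq y-x+\frac{\dot s_t}{s_t}R_{x_t}=R_x-R_y+\frac{\dot s_t}{s_t}\big((1-t)R_x+tR_y\big).
\]
The normalized curve $g_t/\|g_t\|$ joins $u_{x,4r_j}$ to $u_{y,4r_l}$. Since $|\dot s_t|\leq s_t$, its speed is
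\[
\frac{\dist(\dot g_t,\R g_t)}{\|g_t\|}=[W_t]_{B^t}\leq2\Lambda\big(\eps_j(x)+\eps_j(y)\big).
\]
Now \eqref{e:tilt} follows from Lemma \ref{l:A}(a).
\end{proof}

\section{Iterated projections}

We next show that pointwise control of distance and tilt lets us map a set into $\R^k$ while shrinking distances by at most a factor $2$. Constants in this section depend only on $m$.

\begin{lemma}\label{l:projection}
There is $\delta_0=\delta_0(m)>0$ with the following property. Let $X\subset\R^m$ have diameter at most $r_i/8$. For $x\in X$ and $j\geq i$, let $P_j(x)$ be an orthogonal projection of rank $k$ and let $\theta_j(x)\geq0$, with $\sum_{j\geq i}\theta_j(x)^2\leq\delta_0^2$. Suppose that
\begin{equation}\label{e:planes}
|P_j(x)^\perp(y-x)|\leq r_j\big(\theta_j(x)+\theta_j(y)\big),\qquad|P_j(x)-P_l(y)|\leq\theta_j(x)+\theta_j(y)
\end{equation}
whenever $x,y\in X$ (possibly equal), $j\geq i$, $|x-y|\leq r_j$ and $l\in\{j,j+1\}$. Then there is a map $f:X\to\R^k$ with
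\begin{equation}\label{e:f}
|f(x)|\leq r_i,\qquad|f(x)-f(y)|\geq\tfrac12|x-y|\qquad\text{for all }x,y\in X.
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $i=0$. The maps from $X$ to the closed unit ball form a compact space in the product topology, and \eqref{e:f} is a closed condition for each pair $x,y$. So we may assume that $X$ is finite.

\emph{Step 1: the maps $\sigma_j$.} Fix $j\geq0$. Take a locally finite partition of unity $\{\varphi_a\}$ on $\R^m$, with $\varphi_a\geq0$ supported in $B_{r_j/8}(a)$ and $\sum_a|\varphi_a(z)-\varphi_a(z')|\leq C|z-z'|/r_j$. If $X$ meets $B_{r_j/2}(a)$, let $p_a$ \emph{minimize} $\theta_j$ on $X\cap B_{r_j/2}(a)$ and put $\Pi_a\coloneqq P_j(p_a)^\perp$. Otherwise put $p_a\coloneqq a$ and $\Pi_a\coloneqq0$. Define
\[
\sigma_j(z)\coloneqq z-\sum_a\varphi_a(z)\,\Pi_a(z-p_a).
\]
Suppose that $x\in X$ and $\varphi_a\not\equiv0$ on $B_{r_j/4}(x)$. Then $x\in B_{r_j/2}(a)$, so $|x-p_a|\leq r_j$ and $\theta_j(p_a)\leq\theta_j(x)$. By \eqref{e:planes},
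\begin{equation}\label{e:local}
|\Pi_a(x-p_a)|\leq2r_j\theta_j(x),\qquad|\Pi_a-P_j(x)^\perp|\leq2\theta_j(x).
\end{equation}

\emph{Step 2: the orbit of one point.} Choose $L$ so that $r_L<8|x-y|$ for all distinct $x,y\in X$. For $x\in X$, set $x_L\coloneqq x$ and $x_j\coloneqq\sigma_j(x_{j+1})$ for $j=L-1,\dots,0$. Let
\[
\eta_j(x)\coloneqq\sum_{l\geq j}2^{j-l}\theta_l(x)=\theta_j(x)+\tfrac12\eta_{j+1}(x).
\]
The triangle inequality in $\ell^2$ gives $\sum_j\eta_j(x)^2\leq4\delta_0^2$. We claim that
\begin{equation}\label{e:orbit}
|x_j-x|\leq2r_j\eta_j(x)\leq4\delta_0r_j .
\end{equation}
This is clear for $j=L$. If it holds for $j+1$, then $x_{j+1}\in B_{r_j/4}(x)$, and it follows for $j$ from \eqref{e:local} and the identity
\[
x_j-x=\sum_a\varphi_a(x_{j+1})\big(\Pi_a^\perp(x_{j+1}-x)-\Pi_a(x-p_a)\big).
\]

\emph{Step 3: the orbits of two points.} Fix distinct $x,y\in X$, and let $\ell\in\{0,\dots,L-1\}$ satisfy $r_{\ell+1}<8|x-y|\leq r_\ell$. Write $P_j=P_j(x)$, $\eta_j=\eta_j(x)$ and
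\[
v_j\coloneqq y_j-x_j,\qquad\tau_j\coloneqq|P_j^\perp v_{j+1}|/|v_{j+1}|.
\]
By \eqref{e:orbit} and \eqref{e:planes},
\begin{equation}\label{e:start}
|v_{\ell+1}-(y-x)|\leq C\delta_0|x-y|,\qquad\tau_\ell\leq C\delta_0 .
\end{equation}
Let $j\leq\ell$ and suppose that $v_{j+1}\neq0$. Both $x_{j+1}$ and $y_{j+1}$ lie in $B_{r_j/4}(x)$, so \eqref{e:local} applies to every index $a$ that contributes to the identity
\begin{equation}\label{e:step}
v_j=v_{j+1}-\sum_a\varphi_a(y_{j+1})\Pi_av_{j+1}-\sum_aw_a,
\end{equation}
where $w_a\coloneqq\big(\varphi_a(y_{j+1})-\varphi_a(x_{j+1})\big)\Pi_a(x_{j+1}-p_a)$. For these indices, \eqref{e:local} and \eqref{e:orbit} give $|\Pi_a(x_{j+1}-p_a)|\leq2r_j\eta_j$, and we have
\[
\sum_a|w_a|\leq C\eta_j|v_{j+1}|,\qquad|\Pi_av_{j+1}|\leq(\tau_j+2\eta_j)|v_{j+1}|.
\]
Applying $P_j^\perp$ to \eqref{e:step} and using $|\Pi_a-P_j^\perp|\leq2\eta_j$, we get
\begin{equation}\label{e:normal}
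|P_j^\perp v_j|\leq C\eta_j|v_{j+1}|.
\end{equation}
Next take the scalar product of \eqref{e:step} with $v_{j+1}$. Since $\Pi_av_{j+1}\cdot v_{j+1}=|\Pi_av_{j+1}|^2$ and $w_a\cdot v_{j+1}=w_a\cdot\Pi_av_{j+1}$, the loss of length is quadratic:
\begin{equation}\label{e:length}
|v_j|\geq\big(1-C(\tau_j+\eta_j)^2\big)|v_{j+1}|.
\end{equation}
If $\tau_j\leq\sqrt{\delta_0}$ and $\delta_0$ is small, then $|v_j|\geq\frac12|v_{j+1}|>0$. If moreover $j\geq1$, then \eqref{e:normal} gives
\[
\tau_{j-1}\leq C\eta_j+|P_{j-1}-P_j|\leq C\eta_{j-1}\leq\sqrt{\delta_0}.
\]
By downward induction from \eqref{e:start}, these estimates hold for all $j\leq\ell$. In particular $\sum_{j\leq\ell}(\tau_j+\eta_j)^2\leq C\delta_0^2$. Multiplying the inequalities \eqref{e:length}, and using \eqref{e:start} and \eqref{e:normal}, we arrive at
\[
|v_0|\geq(1-C\delta_0)|x-y|,\qquad|P_0(x)^\perp v_0|\leq C\delta_0|v_0|.
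\]

Finally, fix $x^*\in X$, identify the range of $P_0(x^*)$ with $\R^k$, and set $f(x)\coloneqq P_0(x^*)(x_0-x^*)$. Then $|f|\leq\frac18+4\delta_0$. Since $|P_0(x^*)-P_0(x)|\leq2\delta_0$, we also have $|f(x)-f(y)|\geq(1-C\delta_0)|x-y|$. This proves \eqref{e:f} for small $\delta_0$.
\end{proof}

\section{Coverings and rectifiability}\label{s:cover}

Let $F$ satisfy Assumption \ref{a:F}. Constants in this section depend on $m$ and $\Lambda$, but not on $\delta$. We call an index $j\geq j_0$ \emph{thin} for $x\in F$ if $k\geq1$ and $\mu_k(A_j(x))>1/\Lambda$. The first lemma below deals with thin scales, and the second with the scales between them.

\begin{lemma}\label{l:thin}
If $j$ is thin for $x$, then $F\cap\overline B_{r_j}(x)$ is a union of at most $C\delta^{1-k}$ sets of diameter at most $\delta r_j/8$.
\end{lemma}

\begin{lemma}\label{l:packing}
The following holds if $\delta=\delta(m,\Lambda)$ is small enough. Let $i\geq j_0$ and let $Y\subset F$ have diameter at most $r_i/8$. Let $\nu:Y\to\{i,i+1,\dots\}\cup\{\infty\}$ be such that, for each $x\in Y$, no $j$ with $i\leq j<\nu(x)$ is thin for $x$.
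\begin{itemize}
\item[(a)] If $\nu\equiv\infty$, then $Y$ is a Lipschitz image of a subset of $\R^k$.
\item[(b)] If $\nu$ is finite everywhere, then there is a countable set $X\subset Y$ with
\[
Y\subset\bigcup_{x\in X}\overline B_{r_{\nu(x)}}(x),\qquad\sum_{x\in X}r_{\nu(x)}^k\leq Cr_i^k .
\]
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:thin}]
Let $V$ be the span of the first $k-1$ vectors of an orthonormal eigenbasis of $A_j(x)$, ordered by increasing eigenvalue. For $y\in F\cap\overline B_{r_j}(x)$, \eqref{e:flat} gives
\[
\dist(y-x,V)^2\leq\Lambda\,A_j(x)(y-x)\cdot(y-x)\leq C\delta^2r_j^2 .
\]
So the set lies within distance $C\delta r_j$ of a $(k-1)$-dimensional disk of radius $r_j$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:packing}]
If $j$ is not thin for $x$, then $A_j(x)$ has $k$ eigenvalues in $[0,1/\Lambda]$, and the others are at least $2/\Lambda$. Let $P_j(x)$ be the spectral projection associated with the former. Let $A,A'$ be two such matrices, with projections $P,P'$. Then
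\begin{equation}\label{e:gap}
|P^\perp e|^2\leq\Lambda\,Ae\cdot e\quad\text{for all }e\in\R^m,\qquad|P-P'|\leq C|A-A'|.
\end{equation}
The first bound is clear. For the second, unit eigenvectors $e,e'$ of $A,A'$ with eigenvalues $\mu,\mu'$ satisfy $(\mu-\mu')\,e\cdot e'=(A-A')e\cdot e'$. Hence $|e\cdot e'|\leq\Lambda|A-A'|$ when $\mu,\mu'$ lie on opposite sides of the gap. This bounds both terms of $P-P'=(P')^\perp P-P'P^\perp$.

We claim that a map $f$ as in \eqref{e:f} exists on any $X\subset Y$ satisfying
\begin{equation}\label{e:separated}
|x-y|>\max\{r_{\nu(x)},r_{\nu(y)}\}\qquad\text{for all distinct }x,y\in X.
\end{equation}
We may suppose that $X$ has at least two points, so that $\nu>i$ on $X$. We apply Lemma \ref{l:projection} to the projections $\tilde P_j(x)\coloneqq P_{\min\{j,\nu(x)-1\}}(x)$ and the numbers $\theta_j\coloneqq C_1\eps_j$. To check \eqref{e:planes}, let $|x-y|\leq r_j$. If $j<\min\{\nu(x),\nu(y)\}$, then \eqref{e:planes} follows from Proposition \ref{p:twopoint} and \eqref{e:gap}, for a suitable $C_1=C_1(m,\Lambda)$. Otherwise \eqref{e:separated} forces $x=y$, and both left-hand sides in \eqref{e:planes} vanish. The claim thus holds once $C_1\delta\leq\delta_0$.

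In case (a), take $X=Y$. The inverse of $f$ is the required Lipschitz map.

In case (b), choose successively for $j=i,i+1,\dots$ a maximal set $X_j$, with mutual distances greater than $r_j$, inside
\[
\{x\in Y:\nu(x)=j\}\setminus\bigcup_{i\leq l<j}\ \bigcup_{y\in X_l}\overline B_{r_l}(y).
\]
Then $X\coloneqq\bigcup_jX_j$ is countable, has the covering property and satisfies \eqref{e:separated}. By \eqref{e:f}, the balls in $\R^k$ with centers $f(x)$ and radii $r_{\nu(x)}/4$ are disjoint and lie in a ball of radius $2r_i$. Comparing volumes gives the bound on the sum.
\end{proof}

\subsection{Conclusion of Theorems \ref{t:criterion} and \ref{t:main}}

\begin{proof}[Proof of Theorem \ref{t:criterion}]
It suffices to treat one set $F$ as in Assumption \ref{a:F}. For each $i\geq j_0$, split the points of $F$ having no thin index $j\geq i$ into finitely many sets of diameter at most $r_i/8$. Each of these is $k$-rectifiable by Lemma \ref{l:packing}(a).

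What remains is the set $Z$ of points with infinitely many thin indices. It is empty if $k=0$, and we show that $\Hcal^k(Z)=0$ if $k\geq1$. Let $Y\subset Z$ have positive diameter, and choose $i\geq j_0$ with $r_{i+1}<8\diam Y\leq r_i$. Let $\nu(x)$ be the first index $j\geq i$ which is thin for $x$. Apply Lemma \ref{l:packing}(b), and then Lemma \ref{l:thin} in each of the resulting balls. This writes $Y$ as a countable union of sets $Y_h$ with
\[
\sum_h(\diam Y_h)^k\leq C\delta^{1-k}\sum_{x\in X}\big(\delta r_{\nu(x)}\big)^k\leq C\delta\,(\diam Y)^k\leq\tfrac12(\diam Y)^k,
\]
provided that $\delta=\delta(m,\Lambda)$ is small. We start from $Y=Z$ and iterate, leaving single points unchanged. After $t$ steps we have a countable cover of $Z$ in which the $k$-th powers of the diameters sum to at most $2^{-t}(\diam Z)^k$. Hence $\Hcal^k(Z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
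By Proposition \ref{p:reduction} and Theorem \ref{t:criterion}, each point of $\Ffrak_Q(T)$ has a neighborhood in which $\Ffrak_Q(T)$ is contained in a Lipschitz image of an $(m-2)$-rectifiable set. Countably many of these neighborhoods cover $\Ffrak_Q(T)$.
\end{proof}

\begin{remark}[Minkowski bound]
The same two lemmas show that each $F$ has finite upper $k$-dimensional Minkowski content. Fix $l\geq j_0$. We claim that for $j_0\leq i\leq l$, any $Y\subset F$ of diameter at most $r_i/8$ is covered by at most $M(r_i/r_l)^k$ balls of radius $r_l$, where $M=M(m,\Lambda)$.

We argue by induction on $l-i$. Apply Lemma \ref{l:packing}(b), with $\nu(x)$ the first index $j\geq i$ which is thin for $x$ or equal to $l$. If $\delta r_{\nu(x)}<r_l$, the ball about $x$ is covered by $C\delta^{-m}$ balls of radius $r_l$. Otherwise $\nu(x)$ is thin. In that case Lemma \ref{l:thin} and the inductive hypothesis cover the part of $F$ in this ball by $C\delta M(r_{\nu(x)}/r_l)^k$ balls of radius $r_l$. The total is at most $C(\delta^{-m}+\delta M)(r_i/r_l)^k$. This proves the claim if $C\delta\leq\frac12$ and $M=2C\delta^{-m}$.

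Thus $\Ffrak_Q(T)$ is a countable union of sets of finite upper $(m-2)$-dimensional Minkowski content. In \cite{Sk} such a bound is obtained for the pieces of a different decomposition, defined by the excess of $T$. We make no claim about those pieces.
\end{remark}

\end{document}
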